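# A short construction of positive Ricci curvature on quotient spaces

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

By the Bonnet–Myers theorem, a closed manifold of positive Ricci curvature has finite fundamental group. Conversely, finiteness of the fundamental group suffices for the existence of such a metric on compact homogeneous spaces ([Na]) and on closed cohomogeneity one manifolds ([GZ]). These results do not pass automatically to quotients, because a Riemannian submersion can destroy positive Ricci curvature ([PW]). Schwachhöfer and Tuschmann ([ST]) nevertheless extended both to quotients by free actions. We give short proofs of their two main theorems, in the following sharper form.

**Theorem A** *Let $G$ be a compact Lie group and $U\subset G\times G$ a closed subgroup acting freely on $G$. The biquotient $G/\!/U$ carries a $Norm_{G\times G}(U)/U$-invariant metric of positive Ricci curvature if and only if $\pi_1(G/\!/U)$ is finite. In that case every biinvariant metric on $G$ induces such a metric.*

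A family of metrics has *almost nonnegative sectional curvature* if, for each $\varepsilon>0$, one of its members satisfies $Sec\cdot diam^2>-\varepsilon$.

**Theorem B** *Let a compact Lie group $G$ act with cohomogeneity one on a closed manifold $M$, and let $L\subset G$ be a closed subgroup acting freely. Then $N=L\backslash M$ carries a $Norm_G(L)/L$-invariant metric of positive Ricci curvature if and only if $\pi_1(N)$ is finite. In that case there is a family of such metrics with almost nonnegative sectional curvature.*

The quotients are assumed connected, but the groups need not be. The case $L=1$ is Theorem C of [ST]. The same construction gives Theorem D of [ST]:

**Theorem C** *Whatever its fundamental group, $N$ carries a family of $Norm_G(L)/L$-invariant metrics with nonnegative Ricci and almost nonnegative sectional curvature.*

We know of three earlier arguments for biquotients. In [ST], the induced metric is shown to have positive Ricci curvature on a dense set and is then deformed. Böhm and Wilking ([BW]) deform any nonnegatively curved metric by the Ricci flow. The last sentence of Theorem A is due to Schwachhöfer ([S]), who reduces a minimal counterexample to a quotient of an irreducible symmetric space and excludes it by a long representation theoretic analysis. Our proof takes the trace of one Riccati equation.

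The proof of Theorem B in [ST] builds on [GZ]. It uses the classification of transitive actions on spheres, a deformation of positively curved metrics on balls, and explicit formulas for the curvature tensor. One case needs a separate construction over an orbifold three-sphere. A simpler argument is sketched in [CSS] for $L=1$ and principal orbits with finite fundamental group. We need none of these steps. The metric is given by one formula, (5) below, followed by a small conformal change. Its inverse is the inverse of a product metric plus one convex term from each singular orbit, and the Ricci curvature is positive where the supports of the two terms overlap.

Several ingredients are borrowed. Tracing the Riccati equation along a horizontal geodesic is a standard device for metric foliations (cf. [Wa]). The persistence of horizontal vectors along commuting directions is used in [ST] and [S]. Near the singular orbits we use the metrics of Cheeger ([Ch]). Paths of metrics with linearly varying inverse were applied to disc bundles in [STa], and convexity of the inverse metric is central to [GQT]. The final conformal change is an explicit instance of the method of Aubin and Ehrlich ([Au], [Eh]). Apart from textbook Riemannian geometry, the only result we quote without proof is the structure theorem for cohomogeneity one manifolds.

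Section 2 proves Theorem A. Section 3 contains the curvature estimate for one singular orbit, and section 4 deduces Theorems B and C.

## 2 Normal metrics on biquotients

The fundamental group enters only through the following fact.

$(*)$ *On a closed manifold with finite fundamental group, and hence on its finite covers, every closed one-form has a zero.*

Indeed, the form is exact, and its primitive attains a maximum.

Fix a biinvariant metric $Q$ on $G$, and identify the tangent spaces of $G$ with $\mathfrak g$ by left translation. For the action $(u_1,u_2)\cdot g=u_1gu_2^{-1}$, the vertical and horizontal spaces of $\pi:G\to G/\!/U$ are
$$\mathcal V_g=\{Ad_{g^{-1}}Y_1-Y_2\mid (Y_1,Y_2)\in\mathfrak u\},\qquad \mathcal H_g=\mathcal V_g^\perp .$$
The submersion metric $g_Q$ has $Sec\ge0$. It is invariant under the normalizer of $U$, which acts isometrically on $G$ and permutes the orbits.

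**Theorem 2.1** *If $v\in\mathcal H_g$ and $Ric(d\pi\, v,d\pi\, v)=0$, then $v$ lies in the center $\mathfrak z(\mathfrak g)$.*

**Proof.** After a left translation, which replaces $U$ by a conjugate, we may assume $g=e$. If $(w_i)$ is an orthonormal basis of $\mathcal H_e$, O'Neill's formula gives $Ric(d\pi\,v,d\pi\,v)\ge\frac14\sum|[v,w_i]|^2$. Thus $[v,\mathcal H_e]=0$.

Let $\gamma(t)=\exp(tv)$. Each $w\in\mathcal H_e$ is fixed by $Ad_{\gamma(t)}$, so
$$Q(Ad_{\gamma(t)^{-1}}Y_1-Y_2,w)=Q(Y_1-Y_2,w)=0\qquad\text{for }(Y_1,Y_2)\in\mathfrak u .$$
Hence $\mathcal H_e\subset\mathcal H_{\gamma(t)}$, and the two spaces are equal since the action is free. Moreover $\nabla_vw=\frac12[v,w]=0$. So $\gamma$ is a horizontal geodesic along which the horizontal spaces, and therefore the vertical spaces, are parallel.

The action fields $Y^*$, $Y\in\mathfrak u$, are Jacobi fields along $\gamma$, and $Y\mapsto Y^*_{\gamma(t)}$ is an isomorphism onto $\mathcal V_{\gamma(t)}$. Their derivatives along $\gamma$ are vertical, so $\nabla_{\gamma'}Y^*=S\,Y^*$ defines an endomorphism $S(t)$ of $\mathcal V_{\gamma(t)}$. By the Killing equation,
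$$Q(SY^*,W^*)=-Q(\nabla_{W^*}Y^*,\gamma')\qquad\text{for }Y,W\in\mathfrak u .$$
Thus $S$ is a shape operator of the orbit. In particular it is symmetric, and it is bounded on $\mathbb R$ because $G$ is compact.

The Jacobi equation reads $S'+S^2+R(\cdot,v)v=0$, and $R(\cdot,v)v=-\frac14ad_v^2$ vanishes on $\mathcal H_e$. Taking the trace gives
$$(\operatorname{tr}S)'=-|S|^2-\tfrac14|ad_v|^2\le-\tfrac14|ad_v|^2 .$$
As $\operatorname{tr}S$ is bounded on $\mathbb R$, we conclude that $ad_v=0$. ∎

**Proof of Theorem A.** Necessity is the Bonnet–Myers theorem. Suppose that $g_Q$ does not have positive Ricci curvature at some point, which we may take to be $\pi(e)$. By Theorem 2.1 there is a central $v\ne0$ in $\mathcal H_e$. On the identity component $G_0$, the one-form $Q(v,\cdot)$ is biinvariant and closed, and it annihilates every $\mathcal V_g$. It descends to a closed one-form without zeros on the finite cover $G_0/\!/U_0$ of $G/\!/U$. By $(*)$, the fundamental group of $G/\!/U$ is infinite. ∎

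## 3 Metrics on quotients of vector bundles

Let $H\subset K\subset G$ be compact Lie groups, where $K$ acts orthogonally on a Euclidean space $V$ with unit sphere $K/H$ of positive dimension. Let $L\subset G$ be closed and act freely on $G/K$, and put $F=L\backslash G/H$.

We describe a metric by its *cometric*, the squared length of covectors. A submersion is Riemannian exactly when pullback preserves this length. Pulling back to $G$ and using $Q$, we identify
$$T^*_{LgH}F=\mathcal H_g=(Ad_{g^{-1}}\mathfrak l+\mathfrak h)^\perp .$$
The central elements of these spaces form a subbundle $\mathcal Z\subset T^*F$, since $\mathfrak z(\mathfrak g)\cap\mathcal H_g$ is locally constant in $g$.

For $\xi\in\mathfrak h^\perp$, the restriction of $Q(\xi,\cdot)$ to $\mathfrak k$ is a covector of the unit sphere $K/H$. Write its squared length in the round metric as
$$\beta(\xi)=Q(B\xi,\xi),$$
with $B$ a symmetric endomorphism of $\mathfrak h^\perp$. Then $B\ge0$ commutes with $Ad_H$, and has kernel $\mathfrak k^\perp$ and image $\mathfrak p:=\mathfrak k\cap\mathfrak h^\perp$. So $\beta$ defines a quadratic form on $T^*F$.

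This form is nonzero at every point. Otherwise $\mathfrak k\subset Ad_{g^{-1}}\mathfrak l+\mathfrak h$ for some $g$. Since freeness gives $\mathfrak k\cap Ad_{g^{-1}}\mathfrak l=0$, this would force $\mathfrak k=\mathfrak h$.

For $a\ge0$, let $g_a$ be the metric on $F$ with cometric
$$|\xi|^2+a\,\beta(\xi). \tag{1}$$
Thus $g_0=g_Q$. If $S_t\subset V$ is the sphere of radius $t$, the pullback of $\xi$ under $G\times S_t\to L\backslash(G\times_KS_t)=F$ has squared length $|\xi|^2+t^{-2}\beta(\xi)$. With O'Neill's formula, this proves:

**Lemma 3.1** *Every $g_a$ has $Sec\ge0$. The metric $dt^2+g_{1/t^2}$ on $(0,\infty)\times F$ extends smoothly over the zero section of $L\backslash(G\times_KV)$, as the submersion metric from $G\times V$, and has $Sec\ge0$.*

By Theorem 2.1, the Ricci curvature of $g_0$ can vanish only on $\mathcal Z$. The next lemma controls these directions for all $a$.

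**Lemma 3.2** *Each $Z\in\mathcal Z$ extends locally to a closed one-form $\theta$ whose $g_a$-dual $X_a$ is a Killing field of $g_b$, for all $a,b\ge0$. In particular, $\theta$ is parallel for every $g_a$.*

**Proof.** We may work on a component of the cover $L_0\backslash G/H_0$. As in section 2, $Q(Z,\cdot)$ descends to a closed one-form $\theta$ there. By (1), $X_a$ is induced by the left invariant field $Z+aBZ$. The flow of $Z$ preserves each $g_b$ because $Z$ is central, so it remains to consider $BZ$.

If $BZ\neq0$, then $Q(Z,\cdot)$ induces a closed one-form without zeros on $K_0/H_0$. By $(*)$, the sphere $K/H$ is a circle. So $\mathfrak p$ is the line through $BZ$, it commutes with $\mathfrak h$, and $B$ is a multiple of the orthogonal projection onto it. Right translation by $\exp(sBZ)$ therefore descends to the quotient and preserves (1). ∎

From now on we regard a Ricci tensor as a quadratic form on covectors, by means of the metric to which it belongs. Let $\rho_a$ be the Ricci form of $g_a$, and put $\rho=\rho_0$.

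**Proposition 3.3** *There are constants $a_0,\kappa,C>0$ such that, for every smooth function $a:I\to[0,a_0]$ with $a''\ge Ca'^2$, the metric $dt^2+g_{a(t)}$ on $I\times F$ satisfies*
$$Ric(c\,dt+\xi)\ \ge\ \tfrac23\rho(\xi)+\kappa\, a''\,\big(c^2+\beta(\xi)\big). \tag{2}$$

**Proof.** Let $x$ be the $g_a$-dual of $\xi$, and define the $g_a$-symmetric endomorphism $P\geq 0$ of $TF$ by $g_a(Px,x)=\beta(\xi)$. Then $\operatorname{tr}P>0$. In matrix notation $g_a^{-1}=g_0^{-1}+a\beta$ and $P=\beta g_a$, so $\partial_ag_a=-g_aP$ and $\partial_aP=-P^2$. The level sets of $t$ therefore have shape operator $S=-\frac12a'P$, and $S'=-\frac12a''P+\frac12a'^2P^2$. The Riccati, Gauss and Codazzi equations give
$$
\begin{aligned}
Ric(dt)&=-\operatorname{tr}(S'+S^2)=\tfrac12a''\operatorname{tr}P-\tfrac34a'^2\operatorname{tr}P^2,\\
Ric(\xi)&=\rho_a(\xi)-g_a\big(S'x+(\operatorname{tr}S)Sx,x\big)\\
&=\rho_a(\xi)+\tfrac12a''\beta(\xi)-a'^2\big(\tfrac12g_a(P^2x,x)+\tfrac14(\operatorname{tr}P)\beta(\xi)\big),\\
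Ric(dt,\xi)&=(\operatorname{div}S-d\operatorname{tr}S)(x)=-\tfrac12a'\mu_a(\xi),
\end{aligned}\tag{3}
$$
where $\mu_a(\xi):=(\operatorname{div}P-d\operatorname{tr}P)(x)$.

We claim that $\rho_a$ and $\mu_a$ descend to $T^*F/\mathcal Z$. Take $\theta$ and $X_a$ from Lemma 3.2. Since $\theta$ is parallel, $\rho_a(\theta,\cdot)=0$ and $(\operatorname{div}P)(X_a)=\operatorname{div}(PX_a)$. This divergence vanishes, because $PX_a=X_1-X_0$ is a Killing field. Also $X_a(\operatorname{tr}P)=0$, because the flow of $X_a$ preserves all $g_b$ and hence $P$. So $\mu_a(\theta)=0$, which proves the claim.

By Theorem 2.1, applied to $U=L\times H$, the form $\rho$ is positive definite on $T^*F/\mathcal Z$. As $F$ is compact, there are $a_0,C_1>0$ with
$$\rho_a\ge\tfrac34\rho\quad\text{and}\quad\mu_a^2\le C_1\rho\qquad\text{for }0\le a\le a_0 .$$
Hence the mixed term satisfies
$$|2c\,Ric(dt,\xi)|\le\tfrac1{12}\rho(\xi)+3C_1a'^2c^2.$$
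Choose $\kappa>0$ with $4\kappa\le\min(1,\operatorname{tr}P)$ on $[0,a_0]\times F$. Since $P^2\le(\operatorname{tr}P)P$, it follows from (3) that
$$Ric(c\,dt+\xi)\ge\tfrac23\rho(\xi)+(2\kappa a''-C_2a'^2)\big(c^2+\beta(\xi)\big)$$
for a constant $C_2>0$ independent of the function $a$. Take $C=C_2/\kappa$. ∎

## 4 Free quotients in cohomogeneity one

Let $M$, $G$, $L$ and $N$ be as in Theorem B, and let $G/H$ be the principal orbit. The structure theorem ([Mo]; [Br], IV.8) leaves two possibilities.

1. $M$ is the mapping torus of the right translation of $G/H$ by an element normalizing $H$.
2. There are groups $H\subset K_\pm\subset G$ and orthogonal representations $V_\pm$ of $K_\pm$ with unit spheres $K_\pm/H$, such that $M$ is the union of the disc bundles of $G\times_{K_\pm}V_\pm$ along their common boundary $G/H$.

In the second case, for any $\ell>0$, we can write the union of the principal orbits as $(0,\ell)\times G/H$, with $t$ and $\ell-t$ the radial coordinates of the two bundles.

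Suppose first that all orbits have codimension one. Then $M$ has an invariant metric which is locally the product of an interval and the normal homogeneous space $G/H$. It induces $Sec\ge0$ on $N$, so Theorem C holds. The form $dt$, defined up to sign, gives a closed one-form without zeros on a double cover of $N$. By $(*)$, $\pi_1(N)$ is infinite, so Theorem B holds too.

We may thus assume that we are in the second case, with $\dim K_-/H>0$. If $K_+/H=S^0$, pick $w\in K_+\setminus H$. It normalizes $H$, and $w^2\in H$. Let $\tilde M$ be built from $K_-$ and $wK_-w^{-1}$, where $wkw^{-1}$ acts on $V_-$ as $k$ does. Then $M$ is the quotient of $\tilde M$ by the free equivariant involution
$$(t,gH)\mapsto(\ell-t,gw^{-1}H),$$
which interchanges the two bundles together with their submersion metrics. All our constructions will be symmetric in the two ends, so they descend from $\tilde M$ to $M$.

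Hence we assume from now on that *both spheres $K_\pm/H$ have positive dimension*. If passing to $\tilde M$ has made $N$ disconnected, statements about its diameter and fundamental group refer to its components.

Section 3 now applies to both ends. It provides forms $\beta_\pm$ and $\rho$ on $T^*F$, where $F=L\backslash G/H$. We take constants $a_0,\kappa,C$ valid for both.

Fix a smooth function $\alpha$ on $(0,\infty)$ with $\alpha''>0$ on $(0,2)$ and
$$\alpha(s)=s^{-2}\ \text{ for }s\le1,\qquad \alpha(s)=e^{-1/(2-s)}\ \text{ for }s<2\text{ close to }2,\qquad\alpha(s)=0\ \text{ for }s\ge2 .$$
Such a convex interpolation exists because the tangent to $s^{-2}$ at $s=1$ meets the axis at $3/2<2$. The function $\alpha$ is nonincreasing, and $\alpha+|\alpha'|\le const\cdot\alpha''$ on $[1,\infty)$. Put $a(t)=R^{-2}\alpha(t/R)$. Then $a=t^{-2}$ on $(0,R]$, while on $[R,\infty)$ we have, as $R\to\infty$,
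$$a=O(R^{-2}),\qquad|a'|+a''=O(R^{-3}),\qquad a'^2\le O(R^{-2})\,a''.\tag{4}$$
We take $R$ so large that Proposition 3.3 applies on $[R,\infty)$.

Let $0\le\delta<R$ and $\ell=4R-\delta$, and put $a_-(t)=a(t)$ and $a_+(t)=a(\ell-t)$. Consider the cometric
$$|c\,dt+\xi|^2=c^2+|\xi|^2+a_-(t)\,\beta_-(\xi)+a_+(t)\,\beta_+(\xi).\tag{5}$$
By Lemma 3.1, it defines a smooth metric $g_N$ on $N$. The same formula with $L=1$ defines a $G$-invariant metric $g_M$ on $M$, of which $g_N$ is the quotient. So $g_N$ is $Norm_G(L)/L$-invariant. The functions $a_\pm$ are both nonzero exactly on the *overlap*
$$\Omega=\{2R-\delta<t<2R\}\subset N .$$

**Proposition 4.1** *Outside $\Omega$, the metric $g_N$ has $Ric\ge0$. If $\delta$ is small enough, depending on $R$, then $Sec\cdot diam^2\ge-O(R^{-1})$ on $N$.*

**Proof.** For $t\le R$ we have $Sec\ge0$ by Lemma 3.1. For $R\le t\le2R-\delta$ we have $Ric\ge0$ by Proposition 3.3. At a level $t_0$ in this range, (4) shows that the 2-jet of $g_N$ is within $O(R^{-3})$ of that of the nonnegatively curved product $dt^2+g_{a(t_0)}$. These products lie in a compact family, so $Sec\ge-O(R^{-3})$. The range $t\ge 2R$ is symmetric.

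On $\Omega$, the 2-jets of $a_\pm$ tend to zero with $\delta$. Comparison with $dt^2+g_0$ gives the same sectional curvature bound there for small $\delta$. Finally, $g_N\le dt^2+g_0$, so $diam=O(R)$. ∎

**Proof of Theorem C.** Take $\delta=0$, so that $\Omega$ is empty, and let $R\to\infty$. ∎

**Lemma 4.2** *If $\pi_1(N)$ is finite, then $\rho+\beta_-+\beta_+$ is positive definite on $T^*F$.*

**Proof.** Let $Z\in\mathcal H_g$ be a null vector. After conjugating $L$ we may assume $g=e$. Then $Z$ is orthogonal to $\mathfrak l+\mathfrak k_-+\mathfrak k_+$, and it is central by Theorem 2.1. Let $\theta$ be the $g_M$-dual of the action field of $Z$ on $M$.

As $B_\pm Z=0$, formula (5) shows that $\theta$ pulls back to $Q(Z,\cdot)$ on $(0,\ell)\times G_0$. On the image of this set, $\theta$ is therefore closed, has length $|Z|$ and annihilates the $L_0$-orbits. The image is dense in a component $M_1$ of $M$, since the singular orbits have codimension at least two. So $\theta$ descends to a closed one-form of constant length $|Z|$ on $L_0\backslash M_1$, which finitely covers a component of $N$. By $(*)$, $Z=0$. ∎

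**Proposition 4.3** *If $\pi_1(N)$ is finite and $\delta>0$ is small enough, depending on $R$, then $g_N$ has $Ric>0$ on $\Omega$.*

**Proof.** The Ricci form of (5) is a smooth function $\Phi(j_-,j_+)$ of the jets $j_\pm=(a_\pm,a_\pm',a_\pm'')\in\mathbb R^3$ and of the point of $F$. For small jets,
$$\Phi(j_-,j_+)=\Phi(j_-,0)+\Phi(0,j_+)-\Phi(0,0)+O(|j_-|\,|j_+|),$$
as one sees by integrating $\partial_r\partial_s\Phi(rj_-,sj_+)$ over the unit square. Here $\Phi(0,0)=\rho$, and each of the first two terms satisfies (2).

With $R$ fixed, we have $|j_\pm|\le const\cdot a_\pm''$ on $\Omega$. Let $m$ and $\bar m$ be the smaller and the larger of $a_-''$ and $a_+''$. On $\Omega$ both are positive, and they tend to zero uniformly as $\delta\to0$. Once $\kappa m\le\frac13$, we obtain
$$
\begin{aligned}
Ric(c\,dt+\xi)&\ge\tfrac13\rho(\xi)+\kappa m\big(c^2+\beta_-(\xi)+\beta_+(\xi)\big)-C_3\,m\bar m\,(c^2+|\xi|^2)\\
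&\ge m\Big(\kappa\big(c^2+(\rho+\beta_-+\beta_+)(\xi)\big)-C_3\,\bar m\,(c^2+|\xi|^2)\Big),
\end{aligned}
$$
with $C_3$ independent of $\delta$. By Lemma 4.2 and the compactness of $F$, this is positive definite when $\bar m$ is small. ∎

**Proof of Theorem B.** Necessity is again the Bonnet–Myers theorem. Let $\pi_1(N)$ be finite, and choose $R$ and $\delta>0$ as in Propositions 4.1 and 4.3. Then $g_N$ has $Ric\ge0$ on $N$ and $Ric>0$ on $\Omega$.

Choose a smooth function $u(t)=u(\ell-t)$ with $u=t^2$ for $t\le2R-\delta$. It defines a smooth invariant function on $N$. For $0<t\le2R-\delta$ the metrics $g_{a(t)}$ are nondecreasing in $t$, so
$$\operatorname{Hess}u=2\,dt^2+t\,\partial_tg_{a(t)}\ge2\,dt^2.$$
By symmetry and continuity, $\operatorname{Hess}u\ge0$ and $\Delta u:=\operatorname{tr}\operatorname{Hess}u\ge2$ on all of $N\setminus\Omega$.

Let $n=\dim N\ge2$. As a form on tangent vectors, the Ricci tensor of the invariant metric $e^{-2\varepsilon u}g_N$ is
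$$Ric(g_N)+\varepsilon\big((n-2)\operatorname{Hess}u+(\Delta u)\,g_N\big)+O(\varepsilon^2).$$
The coefficient of $\varepsilon$ is at least $g_N$ on an open neighborhood of $N\setminus\Omega$. The complement of this neighborhood is a compact subset of $\Omega$, where $Ric(g_N)>0$. Hence $e^{-2\varepsilon u}g_N$ has positive Ricci curvature for all small $\varepsilon>0$. For small $\varepsilon$ it also retains the bound $Sec\cdot diam^2\ge-O(R^{-1})$, and letting $R\to\infty$ gives the required family. ∎

## References

[Au] T. Aubin, *Métriques riemanniennes et courbure*, J. Differential Geom. 4 (1970), 383–424.

[BW] C. Böhm, B. Wilking, *Nonnegatively curved manifolds with finite fundamental groups admit metrics with positive Ricci curvature*, Geom. Funct. Anal. 17 (2007), 665–681.

[Br] G. Bredon, *Introduction to compact transformation groups*, Academic Press, 1972.

[CSS] L. F. Cavenaghi, R. J. M. e Silva, L. D. Sperança, *Positive Ricci curvature through Cheeger deformations*, arXiv:1810.09725.

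[Ch] J. Cheeger, *Some examples of manifolds of nonnegative curvature*, J. Differential Geom. 8 (1973), 623–628.

[Eh] P. Ehrlich, *Metric deformations of curvature I: local convex deformations*, Geom. Dedicata 5 (1976), 1–23.

[GQT] J. Ge, C. Qian, W. Tuschmann, *Invariant metrics of positive sectional curvature on the families of cohomogeneity one manifolds $P_k$ and $Q_k$*, arXiv:2612.33221.

[GZ] K. Grove, W. Ziller, *Cohomogeneity one manifolds with positive Ricci curvature*, Invent. Math. 149 (2002), 619–646.

[Mo] P. Mostert, *On a compact Lie group acting on a manifold*, Ann. of Math. 65 (1957), 447–455.

[Na] J. Nash, *Positive Ricci curvature on fibre bundles*, J. Differential Geom. 14 (1979), 241–254.

[PW] C. Pro, F. Wilhelm, *Riemannian submersions need not preserve positive Ricci curvature*, arXiv:1206.3766.

[S] L. J. Schwachhöfer, *On the Ricci curvature of normal metrics on biquotients*, arXiv:math/0702612.

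[STa] L. J. Schwachhöfer, K. Tapp, *Cohomogeneity one disk bundles with normal homogeneous collars*, arXiv:0806.3824.

[ST] L. J. Schwachhöfer, W. Tuschmann, *Metrics of positive Ricci curvature on quotient spaces*, arXiv:math/0303092.

[Wa] G. Walschap, *Metric foliations and curvature*, J. Geom. Anal. 2 (1992), 373–381.
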